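\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\let\phi=\varphi
\let\kappa=\varkappa
\let\epsilon=\varepsilon
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[B\"acklund transformations and nonlocal symmetries of the rYME]{All auto-B\"acklund transformations and all finite and infinitesimal nonlocal symmetries of the reduced quasi-classical self-dual Yang--Mills equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

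\begin{document}

\begin{abstract}
We consider the reduced quasi-classical self-dual Yang--Mills equation (rYME) and its covering $\tau^W$, in which Jahnov\'a and Voj\v c\'ak generated a $\mathbb Z$-graded Lie algebra $V$ of full-fledged nonlocal symmetries by two recursion operators. We classify the auto-B\"acklund transformations of the rYME in arbitrary irreducible coverings, with no bound on the jet order. Up to point symmetries there is exactly one non-point transformation, and it needs infinitely many pseudopotentials. From this we obtain the complete pseudogroup of finite symmetries of $\tau^W$. It contains a group $S_3$ which permutes the three factors of the covering and acts on the recursion operators as the Weyl group of type $A_2$. Further, we find all infinitesimal symmetries of $\tau^W$ and decide which of them integrate. The conjecture that $V$ contains all Laurent polynomial symmetries turns out to be false: these symmetries form an explicit completion of $V$. Finally, we show that the known generators of $V$ are a basis and determine the spectrum of the recursion operator $\RR^m$.
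\end{abstract}

\subjclass[2020]{35B06, 37K35, 17B70}
\keywords{Nonlocal symmetries, B\"acklund transformations, recursion operators, graded Lie algebras}
\maketitle

\section*{Introduction}
Differential coverings give a common language for the nonlocal symmetries and the B\"acklund transformations of integrable equations \cite{boch,KV}. For multidimensional dispersionless equations the nonlocal symmetries form large Lie algebras, see e.g. \cite{BKMV,KrasVoj}. These are usually found by solving the defining equations up to a fixed jet order and extending the pattern. Such a computation cannot show that the list is complete. It also says nothing about discrete symmetries of the covering or about B\"acklund transformations.

We study these questions for the reduced quasi-classical self-dual Yang--Mills equation (the rYME) \cite{FK},
\begin{equation}\label{yme}
\E\colon\quad u_{yz}=u_{tx}-u_zu_{xx}+u_xu_{xz}.
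\end{equation}
Jahnov\'a and Voj\v c\'ak \cite{JV1} constructed a covering $\tau^W$ of \eqref{yme} with three infinite series of nonlocal variables, and two commuting invertible recursion operators $\RR^q$, $\RR^m$ for its full-fledged symmetries. In \cite{JV2} they introduced a $\mathbb Z$-grading, proved that these operators are graded automorphisms, and used them to generate a Lie algebra $V$ from explicit seeds. They conjectured that $V$ contains every Laurent polynomial symmetry. They left open the linear independence of the generators of $V$ and the spectrum of $\RR^m$.

The present paper has three main results. Theorem~\ref{thmB} classifies the auto-B\"acklund transformations of the rYME in \emph{any} irreducible covering. Apart from point symmetries there is only one, the transformation \eqref{II} below. Theorem~\ref{thmL} gives all infinitesimal $\tau^W$-symmetries of any order, and its corollaries settle the questions of \cite{JV2} just listed. Theorem~\ref{thmF} gives all finite symmetries of $\tau^W$. Among them is a group $S_3$ which identifies the three families of symmetries treated separately in \cite{JV2}.

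Several ingredients are known. The role of the characteristic conformal structure, and of the Lax pair as a family of its null planes, is explained in \cite{FKr,CK}. The symmetries in Theorem~\ref{thmL} are of Orlov--Schulman type \cite{OS}. For self-dual equations such symmetries, and their description by vector fields on the twistor space, are given in \cite{Tak,DM,Bog}. Our use of symbols is modelled on the formal symmetry method \cite{MSS}. The closest B\"acklund transformations known to us are those of \cite{KM,Mor}. They relate the rYME to other equations by taking a wave function as an independent variable, as \eqref{II} does. What we add are the proofs of completeness and their consequences.

Section 1 fixes the definitions, and Section 2 classifies the auto-B\"acklund transformations. In Section 3 we recall the covering $\tau^W$ and rewrite its recursion operators in spectral form. Section 4 develops a symbol calculus on the covering. In Section 5 we find the Lie algebra of all $\tau^W$-symmetries and discuss the conjecture. Section 6 treats the finite symmetries and their action on the grading.

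\section{Preliminaries}
We use the geometric theory of PDEs \cite{boch}. The symbol $\E$ also denotes the infinite prolongation of \eqref{yme}. Its internal coordinates are $x,y,z,t$ and the derivatives of $u$ that do not involve both $y$ and $z$. Smooth functions depend on finitely many coordinates.

A \emph{morphism} is a smooth map which sends each Cartan plane isomorphically onto a Cartan plane. A \emph{covering} $\tau\colon\B\to\E$ is a morphism which is locally a projection with fibre $\R^n$. The number $n\le\infty$ is its \emph{rank}. The total derivatives on $\B$ are $D_x,D_y,D_z,D_t$, and $h_x$ always means $D_xh$. We put
\[
d_Hh=h_xdx+h_ydy+h_zdz+h_tdt,\qquad d_Vh=dh-d_Hh,\qquad \omega=d_Vu.
\]
A covering is \emph{irreducible} if every locally defined function with $d_Hh=0$ is locally constant. Thus B\"acklund parameters are treated as numbers.

A second morphism $\tau'\colon\B\to\E$ is given by five functions $x',y',z',t',u'$ on $\B$. The horizontal differentials of the first four are independent, and $u'$ satisfies \eqref{yme} with respect to the dual total derivatives $D'_x,\dots,D'_t$. Objects pulled back by $\tau'$ carry a prime.

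The ring $\D$ of total differential operators on $\B$ acts on Cartan forms by Lie derivatives. We have $\ell_\E\omega=0$, where
\[
\ell_\E=D_yD_z-D_tD_x+u_zD_x^2-u_xD_xD_z+u_{xx}D_z-u_{xz}D_x .
\]
The principal symbol of $\ell_\E$ is the nondegenerate, hence irreducible, quadratic form
\[
Q=(\xi_y-u_x\xi_x)\xi_z-(\xi_t-u_z\xi_x)\xi_x .
\]
Call an operator \emph{reduced} if none of its monomials contains $D_yD_z$. Every operator is congruent modulo $\D\ell_\E$ to a unique reduced one, of no greater order. A nonzero principal symbol of a reduced operator is not divisible by $Q$. There are $\frac13k^3+O(k^2)$ reduced monomials of order at most $k$. Since $\tau$ is a covering, they take $\omega$ to pointwise independent forms. Hence $A\omega=0$ if and only if $A\in\D\ell_\E$.

An \emph{auto-B\"acklund transformation} of the rYME consists of an irreducible covering $\tau\colon\B\to\E$ and a morphism $\tau'\colon\B\to\E$ with the following property. Every nonempty open set contains one on which
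\begin{equation}\label{link}
A\omega=B\omega'\neq0\qquad\text{for some } A,B\in\D .
\end{equation}

\begin{remark}\label{remlink}
Condition \eqref{link} says that the variations of $u$ and $u'$ obey some linear differential relation. It excludes, for instance, the pairs in which $u'$ is an arbitrary solution unrelated to $u$, or a fixed solution. It is automatic if $\tau'$ is also a covering and the derivatives of $\omega'$ of order at most $k$ span a space of dimension $O(k^2)$ modulo $\D\omega$. Indeed, their own span has dimension $\frac13k^3+O(k^2)$. This covers every $\tau$ of finite rank and, as we shall see, the covering $\tau^W$.
\end{remark}

The Lax pair of the rYME is
\[
L_1^\lambda=D_t-u_zD_x-\lambda D_z,\qquad L_2^\lambda=D_y-(u_x+\lambda)D_x .
\]
We omit the superscript when no confusion can arise. The bracket $[L_1,L_2]$ equals $D_x$ times the difference of the two sides of \eqref{yme}. The 2-planes whose annihilators lie in the cone $Q=0$ form two families, each parametrized by $\R\mathrm P^1$:
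\begin{align*}
\alpha_\lambda&=\langle L_1^\lambda,L_2^\lambda\rangle,& \alpha_\infty&=\langle D_x,D_z\rangle,\\
\beta_h&=\langle D_z-hD_x,\ L_1^0-hL_2^0\rangle,& \beta_\infty&=\langle D_x,D_y\rangle .
\end{align*}
The planes $\alpha_\lambda$, lifted with $\lambda$ constant, form the involutive \emph{Lax distribution} on $\B\times\R\mathrm P^1$. It has the first integrals $\lambda$ and
\[
w=z+t\lambda .
\]
We regard $[1:\lambda:w]$ as a point of the projective plane. Each point of $\B$ then determines the line $w=z+t\lambda$ in this plane.

\section{The auto-B\"acklund transformations of the rYME}
We first show that a B\"acklund transformation preserves the characteristic cone.

\begin{proposition}\label{cone}
For an auto-B\"acklund transformation, $Q'$ is proportional to $Q$ at every point.
\end{proposition}
\begin{proof}
Suppose that this fails at a point, hence on an open set, which we shrink as needed. In \eqref{link} we may take $A$ reduced, $B$ reduced with respect to the primed derivatives, and both with nowhere vanishing principal symbols.

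Choose a graded complement $W$ to the ideal $(QQ')$ at one point. Its part $W_k$ of degree at most $k$ has dimension $\frac23k^3+O(k^2)$. Fix $k$ so that this exceeds the number of reduced monomials of order at most $k+\operatorname{ord}B$. Near the chosen point, $W_k$ still contains no nonzero multiple of $QQ'$.

Regard the elements of $W_k$ as operators. By the choice of $k$, on some open set there is a $W_k$-valued operator $C$, with nowhere vanishing principal symbol, such that $CB\in\D\ell'_\E$. Then $CA\omega=CB\omega'=0$, so $CA\in\D\ell_\E$. The symbol of $B$ is not divisible by $Q'$, and that of $A$ is not divisible by $Q$. Hence the symbol of $C$ is divisible by $QQ'$, a contradiction.
\end{proof}

\begin{proposition}\label{beta}
On any open subset of any covering of $\E$, the only involutive distribution consisting of $\beta$-planes is $\beta_\infty$.
\end{proposition}
\begin{proof}
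Otherwise $Y_1=D_z-hD_x$ and $Y_2=L_1^0-hL_2^0$ are in involution on an open set, for some function $h$. Their bracket has no $D_z$- or $D_t$-component, so it vanishes. This means $Y_1h=0$ and $Y_2h=Y_1^2u$. Therefore $Y_1^3u=Y_2Y_1h=0$, and $Y_1^4u=0$. So the two polynomials
\[
\sum_{k=0}^n\binom nk(-h)^ku_{x^kz^{n-k}},\qquad n=3,4,
\]
have a common root. But their coefficients are independent coordinates on $\E$, so their resultant cannot vanish on an open set.
\end{proof}

For $g\in PGL_3(\R)$ write $[1:\lambda':w']=g[1:\lambda:w]$. After the substitution $w=z+t\lambda$, both $\lambda'$ and $w'$ are first integrals of the Lax distribution. We say that a morphism $\tau'$ is \emph{associated with} $g$ if
\begin{equation}\label{assoc}
w'=z'+t'\lambda'\quad\text{and}\quad \alpha'_{\lambda'}=\alpha_\lambda\qquad\text{identically in }\lambda .
\end{equation}
In this case $\tau$ and $\tau'$ have the same Lax distribution.

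\begin{proposition}\label{proj}
Every auto-B\"acklund transformation with connected $\B$ is associated with some $g\in PGL_3(\R)$.
\end{proposition}
\begin{proof}
By Prop.~\ref{cone}, the two primed families of planes are the two unprimed ones. The distributions $\alpha'_0$ and $\alpha'_\infty$ are distinct and involutive, so by Prop.~\ref{beta} they cannot consist of $\beta$-planes. Hence the $\alpha'$-planes are $\alpha$-planes, and $\beta'_\infty=\beta_\infty$. Thus $\mathbf n=(t',z')$ is annihilated by $D_x$ and $D_y$, and $J=\det(\mathbf n_t,\mathbf n_z)\ne0$.

Let $c'$ be a constant. Wherever $\alpha'_{c'}\ne\alpha_\infty$, we have $\alpha'_{c'}=\alpha_c$ for a function $c$. This distribution is involutive, and
\[
[L_1^c,L_2^c]=(L_2^cc)D_z-(L_1^cc)D_x ,
\]
so $L_1^cc=0$. It also annihilates $z'+c't'$. Applying $L_1^c$ once and twice to this function, we see that $\mathbf n_t-c\,\mathbf n_z$ and $\mathbf n_{tt}-2c\,\mathbf n_{tz}+c^2\mathbf n_{zz}$ are parallel. At a given point $c$ takes infinitely many values as $c'$ varies. Hence, for some functions $\gamma_t,\gamma_z$,
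\[
\mathbf n_{ij}=\gamma_i\mathbf n_j+\gamma_j\mathbf n_i,\qquad i,j\in\{t,z\}.
\]

The rest is the classical proof that a map preserving straight lines is projective. We have $D_iJ=3\gamma_iJ$, and the symmetry of third derivatives gives $D_i\gamma_j=\gamma_i\gamma_j$. For $\rho=|J|^{-1/3}$ it follows that $D_iD_j\rho=0$ and $D_iD_j(\rho\mathbf n)=0$. By irreducibility, $\rho$, $\rho t'$ and $\rho z'$ are affine functions of $t,z$ with constant coefficients. So $(t,z)\mapsto(t',z')$ is a projective transformation.

The dual transformation $g$ satisfies $w'=z'+t'\lambda'$. Applying $L_1$ gives $L_1z'+\lambda'L_1t'=0$. This equation singles out the primed parameter of the plane $\alpha_\lambda$, which proves \eqref{assoc}.
\end{proof}

The next proposition describes the morphisms associated with a given $g$.

\begin{proposition}\label{constr}
Let $\B\to\E$ be a covering. Suppose that $g$ maps the line $w=z+t\lambda$ of each point of $\B$ to a line $w'=z'+t'\lambda'$, and put $\epsilon'=1/\lambda'$. Functions $x',y',u'$ on $\B$, together with $z',t'$, define a morphism associated with $g$ if and only if $d_Ht'\wedge d_Hy'\neq0$ and
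\[
y'+x'\epsilon'-u'\epsilon'^2
\]
is a first integral of the Lax distribution modulo $\epsilon'^3$.
\end{proposition}
\begin{proof}
The first integral $\epsilon'$ is a M\"obius function of $\lambda$. In the fibre coordinate $\epsilon'$ the Lax distribution is therefore spanned by fields $Z_i+\epsilon'T_i$, $i=1,2$, where $Z_1,Z_2,T_1,T_2$ is a frame of the Cartan distribution. Since $t'+z'\epsilon'=w'/\lambda'$ is a first integral,
\[
Z_it'=0,\qquad Z_iz'+T_it'=0,\qquad T_iz'=0 .
\]
The condition modulo $\epsilon'^3$ reads
\begin{equation}\label{three}
Z_iy'=0,\qquad Z_ix'+T_iy'=0,\qquad Z_iu'=T_ix'.
\end{equation}
For a morphism associated with $g$ we may take $Z_i+\epsilon'T_i=\epsilon'L_i'$, and then \eqref{three} is evident.

Conversely, assume \eqref{three} and $d_Ht'\wedge d_Hy'\ne0$. The matrix $(T_it',T_iy')$ is invertible, and a change of the frame makes it the unit matrix. The equations above now show that $d_Hx',\dots,d_Ht'$ are independent and that
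\[
Z_1=-D'_z,\quad Z_2=-D'_x,\quad T_1=D'_t-(D'_zu')D'_x,\quad T_2=D'_y-(D'_xu')D'_x .
\]
So $Z_i+\epsilon'T_i=\epsilon'L'_i$. The involutivity of these fields is equation \eqref{yme} for $u'$.
\end{proof}

Let $p$ be an affine transformation of the $(\lambda,w)$-plane. Re-expand $y+x\lambda^{-1}-u\lambda^{-2}$ in powers of $\epsilon'$. By Prop.~\ref{constr}, the first three coefficients define a point symmetry $\Pi_p$ of the rYME. It is defined off at most one hypersurface $t=\mathrm{const}$. Let also
\[
\iota\colon[1:\lambda:w]\mapsto[\lambda:1:w].
\]

\begin{theorem}\label{thmB}
Let $(\tau,\tau')$ be an auto-B\"acklund transformation of the rYME with connected $\B$. Off at most one hypersurface $t=\mathrm{const}$, and after composing $\tau$ and $\tau'$ with suitable point symmetries $\Pi_p$, it takes one of the following two forms.
\begin{itemize}
\item[(I)] With $\mathfrak D=zD_t+xD_y$,
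\begin{equation}\label{I}
\begin{gathered}
t'=t,\qquad z'=z,\qquad y'=\phi_0,\qquad x'=\mathfrak D\phi_0+\phi_1,\\
u'=uD_y\phi_0-\tfrac12\mathfrak D^2\phi_0-\mathfrak D\phi_1-\phi_2,
\end{gathered}
\end{equation}
where $D_x\phi_k=D_z\phi_k=0$ and $D_y\phi_0\neq0$.
\item[(II)] We have
\begin{equation}\label{II}
(x',y',z',t',u')=(q_1,\ q_0,\ t,\ z,\ -q_2),
\end{equation}
where $q_{0,x}\ne0$ and, for $k=0,1,2$ and $q_{-1}=0$,
\[
q_{k,t}=u_zq_{k,x}+q_{k-1,z},\qquad q_{k,y}=u_xq_{k,x}+q_{k-1,x}.
\]
\end{itemize}
Conversely, both \eqref{I} and \eqref{II} define morphisms to $\E$.
\end{theorem}
\begin{proof}
Take $g$ from Prop.~\ref{proj}. Composing $\tau$ with $\Pi_p$ replaces $g$ by $gp^{-1}$, and composing $\tau'$ with $\Pi_p$ replaces $g$ by $pg$. The affine group is transitive on the lines other than the line at infinity. Hence either $g$ is affine or $g=p_1\iota p_2$ with $p_1,p_2$ affine. So we may assume $g=1$ or $g=\iota$. The only restriction is that $\Pi_{p_2}$ be defined.

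For $g=1$ we have $Z_1=-D_z$, $Z_2=-D_x$ and $T_i=L_i^0$. Define $\phi_0,\phi_1,\phi_2$ by \eqref{I}. The three pairs of equations \eqref{three} become, in turn, $D_x\phi_k=D_z\phi_k=0$ for $k=0,1,2$.

For $g=\iota$ we have $t'=z$, $z'=t$, $\epsilon'=\lambda$, $Z_i=L_i^0$, $T_1=-D_z$ and $T_2=-D_x$. Then \eqref{three} is the system in (II) for $(q_0,q_1,q_2)=(y',x',-u')$.

In the two cases, $d_Ht'\wedge d_Hy'\ne0$ means $D_y\phi_0\ne0$ and $q_{0,x}\ne0$, respectively. The converse follows from Prop.~\ref{constr}.
\end{proof}

\begin{remark}
On each solution the $\phi_k$ are functions of $t$ and $y$, so \eqref{I} is a point transformation. Its three arbitrary functions and the six parameters of $\Pi_p$ match the contact symmetry algebra given in \cite{KM}. Type (II) is not equivalent to type (I), because it does not preserve $\alpha_\infty$. In Sect.~\ref{finite} it is realized on $\tau^W$, with \eqref{link} satisfied.
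\end{remark}

\begin{corollary}\label{finrank}
If $\tau$ has finite rank, the transformation is of type \textup{(I)}.
\end{corollary}
\begin{proof}
In type (II) put $\theta=d_Vq_0/q_{0,x}$ and $M=D_y-u_xD_x+u_{xx}$. Linearizing $q_{0,y}=u_xq_{0,x}$ gives $M\theta=D_x\omega$.

Suppose that the rank is finite. On some open set there is an $n\ge0$ such that $\theta,\dots,D_x^{n-1}\theta$ are independent modulo $\D\omega$, while $C\theta=A\omega$ for an operator $C=D_x^n+\cdots$ in $D_x$ alone and a reduced $A$. Write $[M,C]=cC+C_1$, where $C_1$ is an operator in $D_x$ of order less than $n$. Then
\[
(M-c)A\omega=CD_x\omega+C_1\theta .
\]
It follows that $C_1=0$ and $(M-c)A-CD_x\in\D\ell_\E$.

If $\operatorname{ord}A>n$, then $Q$ divides $(\xi_y-u_x\xi_x)$ times the symbol of $A$, which is impossible. Otherwise $Q$ divides $(\xi_y-u_x\xi_x)A_n-\xi_x^{n+1}$, where $A_n$ is the part of $A$ of order $n$. This fails at $(\xi_x,\xi_y,\xi_z,\xi_t)=(1,u_x,0,u_z)$.
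\end{proof}

\section{Synopsis: the covering $\tau^W$ and its recursion operators in spectral form}
The covering $\tau^W$ of \cite{JV1} has the nonlocal variables $q_k,m_k$ ($k\ge0$) and $r_k$ ($k\ge1$). We collect them in three series, each with its own pair of coordinates $\epsilon_j,\zeta_j$:
\begin{align*}
\psi_r&=y+x\lambda^{-1}-u\lambda^{-2}+\sum_{k\ge1}(-1)^kr_k\lambda^{-k-2},&\epsilon_r&=1/\lambda,&\zeta_r&=w/\lambda,\\
\psi_q&=\sum_{k\ge0}q_k\lambda^k,&\epsilon_q&=\lambda,&\zeta_q&=w,\\
\psi_m&=\sum_{k\ge0}m_k(-w)^k,&\epsilon_m&=w,&\zeta_m&=\lambda .
\end{align*}
The defining equations of $\tau^W$ are exactly
\begin{equation}\label{cov}
L_1\psi_j=L_2\psi_j=0,\qquad j=r,q,m .
\end{equation}
The operators $L_i$ annihilate $\epsilon_j$, so they act on the coefficients only. The series $\psi_j$ is attached to the line $\Lambda_j=\{\epsilon_j=0\}$, and the three lines form the coordinate triangle of the projective plane. The constant terms of $(\zeta_j,\psi_j)$ are
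\begin{equation}\label{const}
(t,y),\qquad (z,q_0),\qquad (-z/t,m_0).
\end{equation}

Let $v$ run over the unknowns $u,r_k,q_k,m_k$. Equations \eqref{cov} express all $v_t$ and $v_y$ through the unknowns and their first $x$- and $z$-derivatives. In particular,
\[
u_y=r_{1,x}+u_x^2,\qquad u_t=r_{1,z}+u_xu_z ,
\]
and these two equations imply \eqref{yme}. Hence $[L_1,L_2]=[D_t,D_y]$, and this bracket annihilates every $\psi_j$. So the two evolution systems are compatible, and $x,y,z,t,v_{x^az^b}$ are coordinates on the covering. They are related by mutually inverse polynomial substitutions to the internal coordinates of \cite{JV2}, which are those of $\E$ together with $q_{k,x^az^b}$, $m_{k,x^az^b}$ and $r_{k,y^at^b}$.

We work on the open set $\tilde\E$ where $tz\,q_{0,x}m_{0,x}\ne0$, on which $\RR^q$ and $\RR^m$ are invertible. A \emph{box} $U\subset\tilde\E$ is obtained by confining finitely many of the coordinates $x,y,z,t,v_{x^az^b}$ to open intervals. Let $\A$ be the algebra of smooth functions on $U$, and put
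\begin{gather*}
R=\R[\lambda^{\pm1},w^{\pm1}],\qquad \OO=\A[\lambda^{\pm1},w^{-1}],\qquad K=\bigoplus_j\A((\epsilon_j)),\\
K^+=\epsilon_r\A[[\epsilon_r]]\oplus\A[[\epsilon_q]]\oplus\A[[\epsilon_m]] .
\end{gather*}
Expansion at the three points embeds $\OO$ into $K$, and partial fractions give $K=K^+\oplus\OO$. The total derivatives act on $K$ with $\lambda$ constant. We write $\psi=(\psi_r,\psi_q,\psi_m)\in K$. The element $\psi_x$ is invertible in $K$.

A $\tau^W$-symmetry is an evolutionary field $\mathbf E_P$ commuting with the total derivatives. Its generating function $P$ is the sequence of all $\mathbf E_P(v)$, and $p_0=\mathbf E_P(u)$. We encode $P$ by
\[
f=\mathbf E_P(\psi)/\psi_x\in K^+,\qquad f_r=-p_0\lambda^{-1}+\cdots .
\]
Introduce the commuting operators
\[
M_1=\psi_x^{-1}L_1\psi_x=L_1+u_{xz},\qquad M_2=\psi_x^{-1}L_2\psi_x=L_2+u_{xx}.
\]
A direct computation gives
\begin{equation}\label{ell}
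\ell_\E=D_zM_2-D_xM_1=M_2D_z-M_1D_x .
\end{equation}
The linearization of \eqref{cov} is
\begin{equation}\label{det}
M_1f=D_zp_0,\qquad M_2f=D_xp_0 .
\end{equation}
It implies $\ell_\E p_0=0$. Any solution of the latter equation in $\A$ is called a \emph{shadow}.

For every $f\in K^+$, the differences of the two sides in \eqref{det} lie in $K^+$. Hence \eqref{det} holds if and only if $M_1f,M_2f\in\OO$. Therefore
\begin{equation}\label{quot}
\sym(U)=\{\,[f]\in K/\OO\ \mid\ M_1f,\ M_2f\in\OO\,\}.
\end{equation}
This is an $R$-module. Multiplication by $\lambda$ sends $f\in K^+$ to $\lambda f+p_0\in K^+$, which in components is the operator $\RR^q$ of \cite{JV1}. Multiplication by $w$ is $\RR^m=t\RR^q+z\mathcal I$. The operator $\RR_i^k$ of \cite{JV2} is multiplication by $\lambda^{-i}w^k$.

\section{Symbols and first integrals on the covering}
The \emph{order} of $h\in\A$ is the largest $a+b$ such that $h$ depends on some $v_{x^az^b}$. Functions of $x,y,z,t$ alone have order $-1$. Call a real number \emph{regular} if it differs from $0$ and from $-z/t$ everywhere on $U$. Since $z/t$ has constant sign on $U$, the regular numbers include a half-line.

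Let $\kappa$ be a new parameter. Denote by $s_v(\kappa)$ the $v$-component of the sequence encoded by $f=1/(\kappa-\lambda)$. Expanding $\psi_x/(\kappa-\lambda)$, we find:
\begin{itemize}
\item $s_u=1$, and $s_{r_k}=\pm\kappa^k+\cdots$ is a polynomial of degree $k$ in $\kappa$;
\item $s_{q_k}=q_{0,x}\kappa^{-k-1}+\cdots$ is a polynomial of degree $k+1$ in $\kappa^{-1}$;
\item $s_{m_k}=(-1)^ktm_{0,x}(z+t\kappa)^{-k-1}+\cdots$ is a polynomial of degree $k+1$ in $(z+t\kappa)^{-1}$.
\end{itemize}
The last two have no constant term. Thus the $s_v$ are linearly independent at each point of $U$. For $h\in\A$ define the scalar operator
\[
\ell_h=\sum_{v,a,b}\frac{\partial h}{\partial v_{x^az^b}}\,D_x^aD_z^b\circ s_v(\kappa).
\]
Its order is the order of $h$. If this is at most $n$, let $\sigma_n(h)$ be the part of $\ell_h$ of order $n$, with $D_x,D_z$ replaced by $\xi_1,\xi_2$. Then $\sigma_n(h)=0$ if and only if $h$ has order less than $n$.

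\begin{proposition}\label{symb}
Let $c$ be a function of $t$ and $z$. Then $\ell_{h_x}=D_x\ell_h$, $\ell_{h_z}=D_z\ell_h$, and
\begin{equation}\label{lin}
\ell_{L_1^ch}=L_1^c\ell_h-\ell_hM_1^\kappa-h_xD_z,\qquad
\ell_{L_2^ch}=L_2^c\ell_h-\ell_hM_2^\kappa-h_xD_x .
\end{equation}
Consequently, if $h$ has order at most $n$ and $n\ge1$, then
\begin{equation}\label{top}
\sigma_{n+1}(L_1^ch)=(\kappa-c)\xi_2\sigma_n(h),\qquad \sigma_{n+1}(L_2^ch)=(\kappa-c)\xi_1\sigma_n(h).
\end{equation}
If $h$ has order at most $0$, then $\sigma_1(L_2^ch)=\big((\kappa-c)\sigma_0(h)-h_x\big)\xi_1$.
\end{proposition}
\begin{proof}
Fix a regular $\kappa$ and adjoin a new variable $\phi$ with $M_1^\kappa\phi=M_2^\kappa\phi=0$. These equations are compatible, so the $x$- and $z$-derivatives of $\phi$ are free. The element $f=\phi/(\kappa-\lambda)$ satisfies \eqref{det} with $p_0=\phi$. Hence the derivation $h\mapsto\ell_h(\phi)$ commutes with all total derivatives.

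This gives the first two formulas, together with
\[
\ell_{h_t}=D_t\ell_h-\ell_hM_1^\kappa,\qquad \ell_{h_y}=D_y\ell_h-\ell_hM_2^\kappa .
\]
The Leibniz rule now yields \eqref{lin}. The remaining formulas are its leading terms.
\end{proof}

Let $I_j\subset\R^2$ be the range on $U$ of the $j$-th pair in \eqref{const}. A series
\[
F=\sum_{k\ge-n}F_k(\zeta,\psi)\epsilon^k\in C^\infty(I_j)((\epsilon))
\]
defines an element $F(\epsilon_j,\zeta_j,\psi_j)$ of $\A((\epsilon_j))$ by Taylor's formula.

\begin{proposition}\label{int}
\begin{itemize}
\item[a)] If $h_x=0$, then $h$ is a function of $y,z,t$. In particular, $\tau^W$ is irreducible.
\item[b)] Let $c(t,z)$ be nowhere equal to $0$ or $-z/t$. If $L_2^ch=0$, then $h$ is a function of $t,z$.
\item[c)] The first integrals of $\alpha_\infty$, $\alpha_0$ and $\alpha_{-z/t}$ in $\A$ are the functions of the respective pairs \eqref{const}.
\item[d)] The common kernel of $L_1,L_2$ in $\A((\epsilon_j))$ consists of the elements $F(\epsilon_j,\zeta_j,\psi_j)$, and $F$ is unique.
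\item[e)] The common kernel of $L_1,L_2$ in $\OO$ is $R$.
\end{itemize}
\end{proposition}
\begin{proof}
a) The equality $D_x\ell_h=0$ forces $\ell_h=0$. This also proves c) for $\alpha_\infty$.

b), c) Let $L_2^ch=0$. By Prop.~\ref{symb}, $h$ has order at most $0$ and $(\kappa-c)\sigma_0(h)=h_x$. In case b), put $\kappa=c$ at each point. We get $h_x=0$, and then $h_y=0$.

If $c=0$, then $\sigma_0(h)=(h_x/q_{0,x})s_{q_0}$. So $h$ depends only on $q_0$ and the independent variables, and $\partial h/\partial x=0$. The equations $L_i^ch=0$ become $\partial h/\partial y=0$ and $\partial h/\partial t=c\,\partial h/\partial z$. The case $c=-z/t$ is the same, with $s_{m_0}=m_{0,x}/(\kappa+z/t)$.

d) The leading coefficient of an element of the kernel is a first integral as in c), say $F_k$. Subtract $F_k(\zeta_j,\psi_j)\epsilon_j^k$ and repeat.

e) Multiplying by a monomial in $\lambda$ and $w$, we reduce to a polynomial $G=\sum_{k\le d}G_k\lambda^k$. By b), applied to constant regular $c$, the $G_k$ depend on $t,z$ only. Then $G_t=\lambda G_z$ gives $D_z^{d-k+1}G_k=D_t^{d-k}D_zG_d=0$. So $G$ is polynomial in $z$, hence in $\lambda$ and $w$. The coefficients of the latter polynomial are functions of $t$, and $G_t=\lambda G_z$ says that they are constant.
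\end{proof}

\section{The Lie algebra of all $\tau^W$-symmetries}
\subsection{The classification}
Let $\mathfrak g(U)$ be the Lie algebra of the vector fields
\[
X=a\,\partial_\lambda+b\,\partial_w+\sum_jF_j\,\partial_{\psi_j},\qquad a,b\in R,\quad F_j\in C^\infty(I_j)((\epsilon_j)).
\]
Since $R=\R[\epsilon_j^{\pm1},\zeta_j^{\pm1}]$ for each $j$, this is an $R$-module. As a Lie algebra it is the semidirect product of $\Der R$ with three commuting loop algebras. We write $F\in K$ for the triple of the $F_j(\epsilon_j,\zeta_j,\psi_j)$.

Let $D_\lambda$ be the $\A$-linear derivative in $\lambda$ on $K$, and put $N=D_\lambda-tD_z$. Then $N\lambda=1$ and $Nw=0$. We have
\begin{align*}
[L_1,D_z]&=u_{zz}D_x,&[L_1,N]&=-tu_{zz}D_x,\\
[L_2,D_z]&=u_{xz}D_x,&[L_2,N]&=(1-tu_{xz})D_x .
\end{align*}
Hence $e_{a,b}=-(aN\psi+bD_z\psi)/\psi_x$ satisfies
\begin{equation}\label{Me}
M_1e_{a,b}=(ta-b)u_{zz},\qquad M_2e_{a,b}=(ta-b)u_{xz}-a .
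\end{equation}
Also $M_i(F/\psi_x)=0$. By \eqref{quot}, we obtain a symmetry
\begin{equation}\label{PX}
P_X=[\,e_{a,b}+F/\psi_x\,].
\end{equation}

\begin{theorem}\label{thmL}
For every box $U$, the map $X\mapsto P_X$ is an isomorphism of Lie algebras and of $R$-modules from $\mathfrak g(U)$ onto $\sym(U)$. Every shadow on $U$ lifts to a symmetry.
\end{theorem}
\begin{proof}
\emph{Step 1: a shadow $p$ has order at most one.} Put $S=\ell_p$ and fix a regular $\kappa$. Linearize $\ell_\E p=0$, using \eqref{ell} with $\lambda=\kappa$ and \eqref{lin} with $c=\kappa$. With $M_i=M_i^\kappa$ we obtain
\begin{equation}\label{formal}
D_z[M_2,S]-D_x[M_1,S]+p_zD_x^2-p_xD_xD_z+p_{xx}D_z-p_{xz}D_x=0 .
\end{equation}
Suppose that $p$ has order $n\ge2$, and let $\sigma=\sigma_n(p)$. The terms of order $n+1$ in \eqref{formal} give
\begin{equation}\label{transport}
(\xi_2L_2^\kappa-\xi_1L_1^\kappa)\sigma+\xi_1\Big((\xi_2u_{xx}-\xi_1u_{xz})\frac{\partial\sigma}{\partial\xi_1}+(\xi_2u_{xz}-\xi_1u_{zz})\frac{\partial\sigma}{\partial\xi_2}\Big)=0 .
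\end{equation}
The coefficients of this polynomial in $\xi$ lie in $\A$. We take their symbols $\tilde\sigma_k$ in a second set of variables $\tilde\kappa,\eta_1,\eta_2$. If the largest order of the coefficients of $\sigma$ is $k\ge2$, then \eqref{top} gives
\[
(\tilde\kappa-\kappa)(\xi_2\eta_1-\xi_1\eta_2)\tilde\sigma_k(\sigma)=0 ,
\]
which is impossible. So $k\le1$, and the symbol $\tilde\sigma_2$ of \eqref{transport} is
\[
(\xi_2\eta_1-\xi_1\eta_2)\Big((\tilde\kappa-\kappa)\tilde\sigma_1(\sigma)+\xi_1\eta_1\frac{\partial\sigma}{\partial\xi_1}+\xi_1\eta_2\frac{\partial\sigma}{\partial\xi_2}\Big)=0 .
\]
Setting $\tilde\kappa=\kappa$ shows that $\sigma$ does not depend on $\xi$. Since $\sigma$ is homogeneous of degree $n\geq2$, it vanishes for every regular $\kappa$. This is a contradiction.

\emph{Step 2: the first-order part.} Write $\sigma_1(p)=\rho_1\xi_1+\rho_2\xi_2$ and rename $\kappa$ as $\lambda$, so that $\rho_1,\rho_2\in\OO$. The terms of order two in \eqref{formal} give
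\begin{equation}\label{first}
L_2\rho_2=0,\qquad M_1\rho_1+u_{zz}\rho_2=p_z,\qquad M_2\rho_1+u_{xz}\rho_2-L_1\rho_2=p_x .
\end{equation}
Put $a=L_1\rho_2$ and $b=ta-\rho_2$. Both are annihilated by $L_2$. Apply $M_2$ to the second equation and $M_1$ to the third, and subtract. By \eqref{ell} the result is
\[
\rho_2\,\ell_\E(u_z)+L_1a=\ell_\E p .
\]
Since $u_z$ and $p$ are shadows, $L_1a=0$, and then $L_1b=0$. By Prop.~\ref{int}\,e), $a,b\in R$. Now \eqref{Me} and \eqref{first} show that $\tilde f=\rho_1+e_{a,b}$ satisfies
\begin{equation}\label{ftilde}
M_1\tilde f=p_z,\qquad M_2\tilde f=p_x .
\end{equation}

\emph{Step 3: surjectivity and lifting.} Let $f\in K^+$ be a symmetry with shadow $p$. By \eqref{det} and \eqref{ftilde}, $\psi_x(f-\tilde f)$ lies in the kernel of $L_1,L_2$. By Prop.~\ref{int}\,d) it equals some $F$. So $[f]=P_X$.

Now let $p$ be any shadow. If $\psi_x\tilde f$ has a pole for $j=q$ or $j=m$, then by \eqref{ftilde} its leading coefficient is a first integral. It can be removed by subtracting some $F$. For $j=r$ the same applies to the powers $\epsilon_r^k$ with $k<2$. After that, the coefficient of $\epsilon_r^2$ differs from $-p$ by a function of $t,y$, which we also remove. In finitely many steps we reach a solution of \eqref{det} in $K^+$ with $p_0=p$.

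\emph{Step 4: injectivity.} Suppose that $e_{a,b}+F/\psi_x=\rho\in\OO$. By \eqref{Me},
\[
L_2\rho+u_{xx}\rho=(ta-b)u_{xz}-a .
\]
Give $\lambda$ a regular value $c$. By \eqref{top}, $\rho$ has order at most one, and
\[
(\kappa-c)\xi_1\sigma_1(\rho)+\rho\,\xi_1^2=(ta-b)\xi_1\xi_2 .
\]
Setting $\kappa=c$ gives $\rho=0$ and $b=ta$. Then $a=b=0$, and so $F=0$.

\emph{Step 5: the bracket.} The map is clearly $R$-linear. We claim that $P=P_X$ if and only if there is a derivation
\begin{equation}\label{char}
\begin{gathered}
\hat X\in\mathbf E_P+\OO\langle D_x,D_y,D_z,D_t,D_\lambda\rangle\\
\text{with}\quad \hat X\lambda=a,\quad \hat Xw=b,\quad \hat X\psi=F .
\end{gathered}
\end{equation}
Indeed, subtracting multiples of $L_1,L_2$ removes $D_t,D_y$ and does not affect the three conditions. The first two conditions then force $\hat X=\mathbf E_P+aN+bD_z+\rho D_x$ with $\rho\in\OO$. The third becomes $f=e_{a,b}+F/\psi_x-\rho$, which proves the claim.

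The commutator of two such derivations has the same form, with $P$ the Jacobi bracket of the two symmetries. By the chain rule it acts on $\lambda,w,\psi$ as the bracket of the two vector fields. Hence $\{P_{X_1},P_{X_2}\}=P_{[X_1,X_2]}$.
\end{proof}

\subsection{The Laurent polynomial symmetries and the Lie algebra $V$}
Let $\LL$ be the ring of Laurent polynomials in the internal coordinates of \cite{JV2}. Let $\sym_\LL$ be the Lie algebra of the symmetries with all components in $\LL$.

The symmetries $\Psi$ and $\Omega$ of \cite{JV2} send $\psi$ to $D_z\psi$ and to $(tD_t-xD_x-\lambda D_\lambda)\psi$, respectively. The components of its families $\Xi,\Theta,\Upsilon$ are the Taylor coefficients of single functions. In our notation these symmetries are the $P_X$ with the following $X$:
\begin{gather*}
\Psi\colon\ -\partial_w,\qquad \Omega\colon\ \lambda\partial_\lambda,\qquad \Xi(A)\colon\ A(w,\psi_q)\partial_{\psi_q},\\
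\Theta(C)\colon\ C(-\lambda,\psi_m)\partial_{\psi_m},\qquad \Upsilon(B)\colon\ -\lambda^{-2}B(w/\lambda,\psi_r)\partial_{\psi_r}.
\end{gather*}
By definition, $V$ is the $R$-module generated by the \emph{seeds}
\[
\Omega,\quad\Psi,\quad\Xi(q_0^\nu),\quad\Theta(m_0^\nu),\quad\Upsilon\big((y/t^2)^\nu\big),\qquad\nu\in\mathbb Z .
\]
Conjecture 1 of \cite{JV2} states that $V=\sym_\LL$.

\begin{corollary}\label{laurent}
The map $X\mapsto P_X$ gives isomorphisms
\begin{align*}
\sym_\LL&\cong\Der R\ltimes\bigoplus_j\R[\zeta_j^{\pm1},\psi_j^{\pm1}]((\epsilon_j))\,\partial_{\psi_j},\\
V&\cong\Der R\ltimes\bigoplus_j\R[\zeta_j^{\pm1},\psi_j^{\pm1}][\epsilon_j^{\pm1}]\,\partial_{\psi_j}.
\end{align*}
In particular, $V\ne\sym_\LL$, and no countable set of seeds generates $\sym_\LL$. However, any finitely many components of an element of $\sym_\LL$ agree with those of some element of $V$.
\end{corollary}
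\begin{proof}
The ring $\LL$ contains the inverses of $t,z,q_{0,x},m_{0,x}$. It is stable under the total derivatives and under all $\partial/\partial v_{x^az^b}$, since the change of coordinates is polynomial. Any finitely many of its elements are smooth on some box, and an identity between them on that box holds in $\LL$. A Laurent polynomial that is locally a function of a pair \eqref{const} is a Laurent polynomial in that pair. So Prop.~\ref{int} and the proof of Theorem~\ref{thmL} apply with $\LL$ in place of $\A$. This gives the first isomorphism.

Up to units of $R$, the seeds are $\partial_\lambda$, $\partial_w$ and the $\psi_j^\nu\partial_{\psi_j}$. This gives the second isomorphism. The dimension of $\sym_\LL$ is uncountable, while that of $R$ is countable. Finally, truncating the $F_j$ at a high power of $\epsilon_j$ does not change the first components of $P_X$.
\end{proof}

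\begin{remark}
The simplest counterexample to the conjecture is $\sum_{k\ge0}\partial/\partial m_k$. It is homogeneous of weight zero in the grading of \cite{JV2}. So the conjecture also fails if $\sym_\LL$ is replaced by the direct sum of its homogeneous parts. That direct sum is smaller than $\sym_\LL$, as $\sum_{k\ge0}\partial/\partial q_k$ shows.
\end{remark}

\begin{corollary}\label{basis}
\begin{itemize}
\item[a)] The seeds are a free basis of the $R$-module $V$. Hence their images under all the $\RR_i^k$ are linearly independent over $\R$, and no seed can be omitted.
\item[b)] On each of $V$, $\sym_\LL$ and $\sym(U)$, the operator $\RR^m-c\,\mathcal I$ is injective for all $c\in\R$ and surjective only for $c=0$. Thus $\RR^m$ has no eigenvectors, and its spectrum is $\R\setminus\{0\}$.
\item[c)] The shadow of $\RR_i^kP_X$ is
\[
\Big(\Res_{\lambda=\infty}+\Res_{\lambda=0}+\Res_{\lambda=-z/t}\Big)\,\lambda^{-i}w^k\,\frac{F-aN\psi-bD_z\psi}{\psi_x}\,d\lambda .
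\]
\end{itemize}
\end{corollary}
\begin{proof}
Part a) is contained in the proof of Cor.~\ref{laurent}.

b) The leading coefficient of $w-c$ in $\epsilon_j$ is a nonzero Laurent polynomial in $\zeta_j$, so it is not a zero divisor in $C^\infty(I_j)$. This gives injectivity. Each of the three modules has the free module $\Der R$ as a quotient, and $w-c$ is a unit of $R$ only for $c=0$.

c) The sum of the three residues vanishes on $\OO$ and equals $p_0$ on $K^+$.
\end{proof}

\section{The finite $\tau^W$-symmetries and their action on the grading}\label{finite}
A \emph{finite symmetry} is a morphism $\Phi\colon U\to\tilde\E$ which is a local diffeomorphism. No restriction is placed on its order, and it may mix independent, dependent and nonlocal variables.

Consider the following data $(g,G)$. The transformation $g\in PGL_3(\R)$ preserves the coordinate triangle, say $g\Lambda_{\pi(j)}=\Lambda_j$. For each $j$ we are given a series $G_j\in C^\infty(I_{\pi(j)})[[\epsilon]]$ whose constant term has nowhere vanishing $\psi$-derivative. Let $t',z'$ be determined by $g$ as in \eqref{assoc}, and put
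\begin{equation}\label{Phi}
\psi'_j=G_j\big(\epsilon_{\pi(j)},\zeta_{\pi(j)},\psi_{\pi(j)}\big),\qquad j=r,q,m .
\end{equation}
The matrix of $g$ is monomial. So $\epsilon'_j$ is a constant multiple of $\epsilon_{\pi(j)}$ or of $\epsilon_{\pi(j)}/\zeta_{\pi(j)}$, and $\psi'_j$ can be re-expanded in $\epsilon'_j$. Its coefficients define the functions $x',y',u',r'_k,q'_k,m'_k$.

\begin{theorem}\label{thmF}
The data $(g,G)$ define a finite symmetry, and every finite symmetry on a box arises from unique such data. Thus the symmetry pseudogroup of $\tilde\E$ is the semidirect product of $(\R^\times)^2\rtimes S_3$ with the three pseudogroups of formal reparametrizations $\psi_j\mapsto G_j(\epsilon_j,\zeta_j,\psi_j)$.
\end{theorem}
\begin{proof}
Let $(g,G)$ be given. The lines $w=z+t\lambda$ with $tz\ne0$ are exactly those which avoid the vertices of the triangle. So $t',z'$ are finite and nonzero. The series $\psi'_j$ are first integrals of the Lax distribution, and their constant terms are nowhere annihilated by $\beta_\infty$. In particular, $d_Ht'\wedge d_Hy'\ne0$.

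By Prop.~\ref{constr} we get a morphism to $\E$ with the same Lax distribution. Hence the primed equations \eqref{cov} hold. The constant terms $q'_0$ and $m'_0$ are not annihilated by $\beta'_\infty=\beta_\infty$. Their $y'$-derivatives are multiples of their $x'$-derivatives, so the latter do not vanish. We thus have a morphism $U\to\tilde\E$.

Composition of morphisms corresponds to composition of the data. The data are locally invertible: one inverts the constant terms of the $G_j$ and then finds the higher terms recursively. So the morphism is a local diffeomorphism.

Conversely, let $\Phi$ be a finite symmetry, and put $\tau=\tau^W$ and $\tau'=\tau^W\circ\Phi$. The form $\omega'$ involves finitely many of the $q_k,m_k,r_k$, say those with $k\le n$. Modulo $\D\omega$, its derivatives of order at most $l$ lie in the span of the forms
\[
d_Vq_{k,x^az^b},\quad d_Vm_{k,x^az^b},\quad d_Vr_{k,y^at^b},\qquad k\le n,\quad a+b\le l+\mathrm{const}.
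\]
There are $O(l^2)$ of these. By Remark~\ref{remlink} and Prop.~\ref{int}\,a), the pair $(\tau,\tau')$ is an auto-B\"acklund transformation. By Prop.~\ref{proj} it is associated with some $g$.

Let $c(t,z)\in\R\mathrm P^1$ be the value of $\lambda$ at which the line $w=z+t\lambda$ meets $g^{-1}\Lambda_j$. The constant term of $\psi'_j$ is a first integral of $\alpha_c$, and it is nowhere annihilated by $\beta'_\infty=\beta_\infty$. If $g^{-1}\Lambda_j$ were not a side of the triangle, then $c$ would avoid $\infty$, $0$ and $-z/t$ on a smaller box. This contradicts Prop.~\ref{int}\,b). So $g$ preserves the triangle.

Now $\psi'_j$ is an element of $\A[[\epsilon_{\pi(j)}]]$ annihilated by $L_1,L_2$. By Prop.~\ref{int}\,d) it has the form \eqref{Phi} with a unique $G_j$. The condition on the constant term of $G_j$ is the non-vanishing just noted.
\end{proof}

Take for $g$ a permutation of the homogeneous coordinates, and let $G_j=\psi$. We obtain an action of $S_3$ on the whole of $\tilde\E$. The transposition $\iota$ acts by
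\[
(x',y',z',t',u')=(q_1,\ q_0,\ t,\ z,\ -q_2),\qquad (q'_0,q'_1,q'_2)=(y,\ x,\ -u).
\]
By the proof above, this is an auto-B\"acklund transformation of type (II). The cycle $[1:\lambda:w]\mapsto[w:1:\lambda]$ acts by
\[
(x',y',z',t',u')=(-m_1,\ m_0,\ 1/t,\ -z/t,\ -m_2).
\]

We can now strengthen the grading theorem of \cite{JV2}.

\begin{corollary}\label{grading}
The degrees in $\lambda,w,\psi_r,\psi_q,\psi_m$ define a $\mathbb Z^5$-grading of the Lie algebra $V$ with components of dimension at most five. The weight of \cite{JV2} is $-\deg_\lambda+2\deg_{\psi_r}$. The operator $\RR_i^k$ is a graded automorphism of the vector space $V$ of degree $(-i,k,0,0,0)$.

The group $S_3$ acts on $V$ by Lie algebra automorphisms. It permutes the homogeneous components, and also the three $R$-modules generated by the seeds $\Upsilon$, $\Xi$ and $\Theta$. It acts on $\langle\RR^q,\RR^m\rangle\cong\mathbb Z^2$ as the Weyl group on the root lattice of type $A_2$, the six roots being $(\RR^q)^{\pm1}$, $(\RR^m)^{\pm1}$ and $(\RR_1^1)^{\pm1}$.
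\end{corollary}
\begin{proof}
The first part is read off from Cor.~\ref{laurent} and the vector fields of the seeds.

A finite symmetry preserves $\OO$, $K$ and the class of derivations in \eqref{char}. Therefore it sends $P_X$ to $P_{X'}$, where $X'$ is the image of the vector field $X$ under $(g,G)$. The group $S_3$ permutes the $\psi_j$ and the homogeneous coordinates $[1:\lambda:w]$. The monomials of $R$ are the monomials of total degree zero in these coordinates. They form the root lattice of type $A_2$, with the roots $\lambda^{\pm1}$, $w^{\pm1}$ and $(w/\lambda)^{\pm1}$.
\end{proof}

Call a symmetry $P$ \emph{integrable} if, locally, $\mathbf E_P$ is the vertical part of the velocity at $\vartheta=0$ of a smooth family $\Phi_\vartheta$ of finite symmetries with $\Phi_0=\mathrm{id}$.

\begin{corollary}\label{flows}
The symmetry $P_X$ is integrable if and only if $a\partial_\lambda+b\partial_w$ lies in $\R\lambda\partial_\lambda+\R w\partial_w$ and no $F_j$ contains a negative power of $\epsilon_j$.
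\end{corollary}
\begin{proof}
By Theorem~\ref{thmF}, a family $\Phi_\vartheta$ is given by data $(g_\vartheta,G_\vartheta)$, and $g_\vartheta$ is diagonal by continuity. Differentiating $\Phi_\vartheta^*$ at $\vartheta=0$ gives a derivation as in \eqref{char}, where $X$ is the derivative of the data. This $X$ has the stated form. Conversely, any such $X$ is obtained from $g_\vartheta=\exp\vartheta(a\partial_\lambda+b\partial_w)$ and $G_{j,\vartheta}=\psi+\vartheta F_j$.
\end{proof}

For example, the lift $\Psi$ of the translation in $z$ is not integrable on the covering, because $\partial_w$ moves the line $\Lambda_m$.

\section*{Conclusions}
We have described the nonlocal symmetries of the rYME through the projective plane of the two spectral parameters. The auto-B\"acklund transformations fall into two classes, which correspond to the two double cosets of the affine group in $PGL_3(\R)$. The finite symmetries of $\tau^W$ come from the transformations preserving the coordinate triangle and from reparametrizations of the three wave functions. The infinitesimal symmetries come from all regular vector fields on the complement of the triangle and from three loop algebras. The Lie algebra $V$ is the part of them given by finite Laurent sums. It is a free module over the recursion operators, and its completion is the algebra of all Laurent polynomial symmetries.

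The results on $\tau^W$ concern the open set $tz\,q_{0,x}m_{0,x}\neq0$. We have not studied which of the transformations extend across its boundary. The proof of Prop.~\ref{cone} uses only that the equations are scalar and of second order, with nondegenerate symbols. It is therefore natural to try the same method on the B\"acklund transformations between different four-dimensional equations, such as those of \cite{KM,Mor}.

\end{document}
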